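\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Willis Theory via Graphs for Arbitrary Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A compact open subgroup $U$ of a totally disconnected locally compact group is tidy for an endomorphism $\alpha$ exactly when an associated graph is a regular rooted tree. We describe this graph for every $U$. It is context-free, and it collapses with bounded fibres onto a rooted tree whose valencies are eventually periodic, with the scale of $\alpha$ as their geometric mean. Consequently, the indices $[\alpha^{n}(U):\alpha^{n}(U)\cap U]$ equal $s(\alpha)^{n}$ times an eventually periodic sequence. The proof uses no topology and applies to any endomorphism of any group for which the graph is locally finite. We also show that, away from the root, every sequence of valencies allowed by the theorem occurs.
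\end{abstract}

\section{Introduction}

Much of the structure theory of totally disconnected locally compact (t.d.l.c.) groups rests on the scale and on tidy subgroups. Willis introduced these for automorphisms \cite{Wil94}, \cite{Wil01} and later for endomorphisms \cite{Wil15}. M\"oller \cite{Moe02} found that tidiness for an automorphism can be read off from a directed graph, and Bywaters and Tornier \cite{BT19} extended his criterion to endomorphisms. A higher rank analogue of the graph is studied in \cite{PRW17}. These results concern subgroups which are adapted to the endomorphism. The present article determines the shape of the graph when the subgroup is arbitrary.

\vspace{0.2cm}
Let $G$ be a group, $\alpha$ an endomorphism of $G$ and $U\le G$. For $n\in\bbN_{0}$, put $v_{-n}:=(n,\alpha^{-n}(U))$, let $U$ act by left multiplication on the second entry, and define $\Gamma_{+}$ by
\[
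 V(\Gamma_{+})=\{uv_{-n}\mid u\in U,\ n\in\bbN_{0}\},\quad
 E(\Gamma_{+})=\{(uv_{-n},uv_{-n-1})\mid u\in U,\ n\in\bbN_{0}\}.
\]
We call $n$ the \emph{depth} of $uv_{-n}$. The number of vertices of depth $n$ is
\[
 a_{n}:=[U:U\cap\alpha^{-n}(U)]=[\alpha^{n}(U):\alpha^{n}(U)\cap U].
\]
If the subgroups $\alpha^{-n}(U)$ are pairwise distinct, the entry $n$ is redundant and $\Gamma_{+}$ is the graph of \cite{BT19}. In that case, and for $G$ t.d.l.c., $\alpha$ continuous and $U$ compact open, the main theorem of \cite{BT19} says that $U$ is tidy if and only if $\Gamma_{+}$ is a regular rooted tree, whose out-valency is then the scale $s(\alpha)$.

A \emph{cone of depth $n$} is a connected component of the subgraph of $\Gamma_{+}$ spanned by the vertices of depth at least $n$, where edge directions are ignored. Joining each cone of depth $n$ to the cones of depth $n+1$ inside it yields a rooted tree $T$. Let $\pi:\Gamma_{+}\to T$ send a vertex of depth $n$ to the cone of depth $n$ which contains it.

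\begin{thmA}
Let $G$ be a group, $\alpha$ an endomorphism of $G$ and $U\le G$ such that $[U:U\cap\alpha^{-1}(U)]$ is finite. Then there are $s,p\in\bbN$ and $N\in\bbN_{0}$ for which the following hold.
\begin{itemize}
 \item[(i)] Cones of equal depth are isomorphic, and for $n\ge N$ the cones of depth $n$ are isomorphic to those of depth $n+p$.
 \item[(ii)] The fibres of $\pi$ have bounded size and diameter, and $\pi$ is a quasi-isometry. The out-valency $d_{n}$ of $T$ at depth $n$ satisfies
 \[
  d_{n+p}=d_{n}\quad\text{and}\quad d_{n}d_{n+1}\cdots d_{n+p-1}=s^{p}\qquad(n\ge N).
 \]
 \item[(iii)] We have $a_{n+p}=s^{p}a_{n}$ for all $n\ge N$. In particular, $\sum_{n}a_{n}z^{n}$ is rational.
 \item[(iv)] We have $a_{n}\ge s^{n}$ for all $n$, and $a_{1}=s$ if and only if $\Gamma_{+}$ is a regular rooted tree.
\end{itemize}
If $G$ is t.d.l.c., $\alpha$ is continuous and $U$ is compact open, then $s=s(\alpha)$.
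\end{thmA}

The only hypothesis is equivalent to $\Gamma_{+}$ being locally finite. Part (i) implies that $\Gamma_{+}$ is context-free in the sense of Muller and Schupp \cite{MS85}. Part (iv) contains the criterion of Bywaters and Tornier. Part (iii) turns the spectral radius formula $s(\alpha)=\lim a_{n}^{1/n}$, see \cite[Theorem 7.7]{Moe02} and \cite[Proposition 18]{Wil15}, into an exact recurrence. It also applies to the suborbit lengths $|G_{\omega}g^{n}\omega|$ of any permutation group as soon as $G_{\omega}g\omega$ is finite, even if the paired suborbit is infinite.

The closest earlier work treats subgroups which are tidy above. There, $\Gamma_{+}$ behaves like a descendant set in a highly arc-transitive digraph. A tree quotient was constructed in this situation in \cite{Moe02b} and \cite[Section 4]{BT19}, and descendant sets of finite out-valency are analysed further by Amato and Evans \cite{AE15}. One can then take $p=1$. For general $U$, as far as we know, the best available information on $a_{n}$ was that $a_{n}/s(\alpha)^{n}$ lies between two positive constants. Our second result shows that every periodic pattern occurs.

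\begin{thmB}
Let $(\delta_{n})_{n\ge1}$ be an eventually periodic sequence of positive integers whose geometric mean over a period is an integer. Then there are an abelian t.d.l.c. group $G$, a continuous endomorphism $\alpha$ and a compact open subgroup $U$ such that $d_{n}=\delta_{n}$ for all $n\ge1$, and $a_{n+1}/a_{n}=\delta_{n}$ for all large $n$.
\end{thmB}

The two theorems thus determine exactly which sequences $(d_{n})_{n\ge1}$ arise. We do not determine which root valencies $d_{0}$ can accompany a given sequence.

The main new ingredient is Proposition \ref{prop:return}, by which the times at which one coset can be carried to another form an eventually periodic set. It also shows that correlations of compact open sets, of any order, are eventually periodic once they are normalized by the scale, see Theorem \ref{thm:correlations}.

\subsection{Structure}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:walks} studies walks in a graph of cosets and their return times. Parts (i) to (iv) of Theorem A are proved in Section \ref{sec:structure}. In Section \ref{sec:scale} we identify $s$ with the scale and treat correlations. Theorem B is proved in Section \ref{sec:examples}.

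\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a group and $\alpha$ is an endomorphism of $G$. When $G$ is said to be t.d.l.c., $\alpha$ is assumed to be continuous.

\subsection{Willis Theory}
For $X\le G$ and $n\in\bbN_{0}$, write
\[
 X^{(n)}:=X\cap\alpha^{-n}(X),\qquad X_{-n}:=\bigcap_{k=0}^{n}\alpha^{-k}(X),\qquad a_{n}(X):=[X:X^{(n)}].
\]
As in the theory of algebraic entropy, $X$ is called \emph{inert} if $a_{1}(X)$ is finite. Compact open subgroups of a t.d.l.c. group are inert. The \emph{scale} $s(\alpha)$ is the minimum of $a_{1}(X)$ over all compact open subgroups $X$. By \cite[Theorem 2]{Wil15}, this minimum is attained precisely at the \emph{tidy} subgroups, and the reader may take this as their definition.

\begin{lemma}\label{lem:indices}
Let $X\le G$ be inert.
\begin{itemize}
 \item[(i)] We have $a_{m+n}(X)\le a_{m}(X)a_{n}(X)$. In particular, all $a_{n}(X)$ are finite.
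 \item[(ii)] If $Y$ is commensurate with $X$, then $Y$ is inert and $a_{n}(Y)/a_{n}(X)$ lies between two positive constants.
\end{itemize}
\end{lemma}

\begin{proof}
The subgroup $X^{(m)}\cap\alpha^{-m}(X^{(n)})$ of $X^{(m+n)}$ has index at most $a_{n}(X)$ in $X^{(m)}$, which gives (i). For (ii), let $Y_{1}\le Y_{2}$ be any subgroups with $I:=[Y_{2}:Y_{1}]$ finite. Then $[Y_{2}^{(n)}:Y_{1}^{(n)}]\le I^{2}$ and $a_{n}(Y_{2})[Y_{2}^{(n)}:Y_{1}^{(n)}]=I\,a_{n}(Y_{1})$. Apply this to $X\cap Y\le X$ and to $X\cap Y\le Y$.
\end{proof}

We call an inert subgroup $V$ \emph{tidy above} if $[V_{-n}:V_{-n-1}]$ does not depend on $n\in\bbN_{0}$. For compact open subgroups this agrees with the usual notion, see \cite[Section 3.1]{BT19}. The following standard facts do not require a topology.

\begin{lemma}\label{lem:tidy_above}
Let $X\le G$ be inert. Then $[X_{-n}:X_{-n-1}]$ is non-increasing in $n$, and the finite index subgroup $X_{-l}$ is tidy above for all large $l$. If $X$ itself is tidy above, then $X=\alpha(X_{-1})X_{-n}$ for all $n$.
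\end{lemma}

\begin{proof}
We have $\alpha(X_{-n-1})\le X_{-n}$ and $X_{-n-1}\cap\alpha^{-1}(X_{-n-1})=X_{-n-2}$, so $\alpha$ induces an injection $X_{-n-1}/X_{-n-2}\to X_{-n}/X_{-n-1}$. Hence the indices are non-increasing and eventually constant. The second claim follows because $(X_{-l})_{-n}=X_{-l-n}$. If $X$ is tidy above, the injections are bijections, so that $X_{-n}=\alpha(X_{-n-1})X_{-n-1}$. The last claim follows by induction.
\end{proof}

\subsection{Cones}
Let $U\le G$. The group $U$ acts on $\Gamma_{+}$, transitively on the vertices of each depth, and the stabilizer of $v_{-n}$ is $U^{(n)}$. The \emph{top} of a cone of depth $n$ is its set of vertices of depth $n$. It is non-empty and consists of the vertices without an incoming edge in the cone, so isomorphisms of cones preserve tops. Let $C_{n}$ be the cone of depth $n$ which contains $v_{-n}$. Every cone of depth $n$ is a $U$-translate of $C_{n}$. Put
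\[
 H_{n}:=\langle U^{(m)}\mid m\ge n\rangle .
\]

\begin{lemma}\label{lem:cones}
The edges of $C_{n}$ are the pairs $(hv_{-m},hv_{-m-1})$ with $h\in H_{n}$ and $m\ge n$. The stabilizer of $C_{n}$ in $U$ is $H_{n}$, and $d_{n}=[H_{n}:H_{n+1}]$.
\end{lemma}

\begin{proof}
For $m\ge n$, the group $U^{(m)}$ fixes the vertex $v_{-m}$ of $C_{n}$ and so preserves $C_{n}$. Hence $H_{n}$ preserves $C_{n}$, and the listed edges belong to $C_{n}$. If an edge $(uv_{-m},uv_{-m-1})$ with $m\ge n$ shares a vertex with a listed edge, then $u\in H_{n}U^{(m)}\cup H_{n}U^{(m+1)}=H_{n}$. So the list is complete and the top of $C_{n}$ is $H_{n}v_{-n}$. The remaining claims follow.
\end{proof}

\section{Walks in the Coset Graph}\label{sec:walks}

In this section $V\le G$ is tidy above and $q:=a_{1}(V)$. Let $o$ denote the trivial coset in $G/V$. The \emph{coset graph} has vertex set $G/V$ and edge set $\{(go,\alpha(g)o)\mid g\in G\}$. Loops are allowed, and there is one at $o$. Walks follow the direction of the edges and may repeat vertices. For $A\subseteq G/V$, let $\Phi^{n}(A)$ be the set of endpoints of the walks of length $n$ which start in $A$. The \emph{walk of} $x\in G$ is $(xo,\alpha(x)o,\alpha^{2}(x)o,\ldots)$.

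\subsection{Tidiness Above}
The results of this subsection are topology-free versions of known facts. The first is the Markov property which underlies the symbolic dynamics in \cite{Kit23} and the shadowing theorem in \cite{Pen26}.

\begin{lemma}\label{lem:lifting}
Every vertex of the coset graph has out-valency $q$, and every finite walk is an initial segment of the walk of some $x\in G$. In particular, $\Phi^{n}(go)=\alpha^{n}(gV)o$ for all $g\in G$.
\end{lemma}

\begin{proof}
The out-neighbours of $go$ form the set $\alpha(g)\alpha(V)o$, which has $q$ elements. So there are $q^{n}$ walks of length $n$ from $go$. The walks of $x,y\in gV$ agree up to time $n$ if and only if $x^{-1}y\in V_{-n}$. As $[V:V_{-n}]=q^{n}$, all walks of length $n$ are obtained.
\end{proof}

Put $O_{n}:=\Phi^{n}(o)=\alpha^{n}(V)o$ and $K_{n}:=\langle V^{(m)}\mid m\ge n\rangle$. Then $|O_{n}|=a_{n}(V)$, and the loop at $o$ shows that $O_{n}\subseteq O_{n+1}$. The next proof adapts the arguments about in-neighbours in \cite{Moe02b}, \cite{AE15} and \cite[Section 4.2]{BT19}.

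\begin{proposition}\label{prop:tidy_above}
There are $s\in\bbN$ and $n_{0}\in\bbN_{0}$ such that
\begin{itemize}
 \item[(i)] $a_{n+1}(V)=s\,a_{n}(V)$ for all $n\ge n_{0}$, and
 \item[(ii)] $\alpha^{n}(K_{n})o\subseteq O_{n_{0}}$ for all $n\in\bbN_{0}$.
\end{itemize}
\end{proposition}

\begin{proof}
The group $V$ permutes the edges from $O_{n}$ to $O_{n+1}$ by the rule $v(y,z):=(\alpha^{n}(v)y,\alpha^{n+1}(v)z)$, and it is transitive on $O_{n+1}$. So every vertex of $O_{n+1}$ has the same number $r_{n}\ge1$ of in-neighbours in $O_{n}$. Considering the vertex $o$, we see that $r_{n}\le r_{n+1}$. Counting edges gives $q|O_{n}|=r_{n}|O_{n+1}|$, whence $r_{n}\le q$. Thus $r_{n}$ is constant from some $n_{0}$ on, and (i) holds with $s:=q/r_{n_{0}}$. This rational number is an integer because $s^{k}a_{n_{0}}(V)$ is an integer for every $k$.

If $n'\ge n\ge n_{0}$, a vertex of $O_{n+1}$ has as many in-neighbours in $O_{n'}$ as in $O_{n}$. With $O:=\bigcup_{k}O_{k}$, we conclude:
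\begin{equation}\label{eq:back}
 \text{for $n\ge n_{0}$, every edge from $O$ to $O_{n+1}$ starts in $O_{n}$.}
\end{equation}
Suppose that $h\in V$ satisfies $\alpha^{n}(h)o\in O_{n_{0}}$, and let $x\in V^{(m)}$ with $m\ge n$. Then $\alpha^{m}(hx)o=\alpha^{m}(h)o\in O_{n_{0}+m-n}$. The walk of $hx$ lies in $O$, so $m-n$ applications of \eqref{eq:back} give $\alpha^{n}(hx)o\in O_{n_{0}}$. Now (ii) follows by induction on word length in $K_{n}$.
\end{proof}

\subsection{Return Times}
We now compare walks of different lengths with the same endpoints. For this we use a second subgroup which is tidy above and is chosen according to the initial vertex.

\begin{lemma}\label{lem:increasing}
Let $Z\le G$ be tidy above and $z\in G/V$. If $\alpha^{j}(Z)z$ is finite for some $j$, then $\alpha^{n}(Z)z\subseteq\alpha^{n+1}(Z)z$ for all large $n$.
\end{lemma}

\begin{proof}
The groups $Z_{i}:=\alpha^{i}(Z_{-i})$ form a descending sequence in $Z$. Hence the subsets $\alpha^{j}(Z_{i})z$ of the finite set $\alpha^{j}(Z)z$ are the same for all large $i$. For such $i$, the factorization $Z=\alpha(Z_{-1})Z_{-i}$ of Lemma \ref{lem:tidy_above} yields
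\begin{align*}
 \alpha^{i+j}(Z)z&=\alpha^{i+j+1}(Z_{-1})\,\alpha^{j}(Z_{i})z\\
 &=\alpha^{i+j+1}(Z_{-1})\,\alpha^{j}(Z_{i+1})z\subseteq\alpha^{i+j+1}(Z)z.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:return}
Let $g\in G$ be such that $gVg^{-1}$ is inert, let $z\in G/V$, and put $R:=\{n\in\bbN_{0}\mid z\in\Phi^{n}(go)\}$.
\begin{itemize}
 \item[(i)] The set $R$ is eventually periodic.
 \item[(ii)] There is a finite set $F\subseteq G/V$ which, for every $n\in R$, contains a walk of length $n$ from $go$ to $z$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $R$ is infinite. By Lemma \ref{lem:tidy_above}, some finite index subgroup $Z$ of $gVg^{-1}$ is tidy above. Then $gV=(gVg^{-1})g$ is a finite union of \emph{right} cosets $Zx$. Put $B_{n}:=\alpha^{n}(Z)z$. For each $n\in R$, use Lemma \ref{lem:lifting} to choose $x_{n}\in gV$ with $\alpha^{n}(x_{n})o=z$. Then
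\begin{equation}\label{eq:Bn}
 B_{n}=\alpha^{n}(Zx_{n})o\subseteq\Phi^{n}(go)\qquad(n\in R).
\end{equation}
In particular these sets are finite, so by Lemma \ref{lem:increasing} there is $n_{1}$ such that $B_{n}\subseteq B_{n+1}$ for all $n\ge n_{1}$. By the pigeonhole principle there are $m\ge n_{1}$ and $k\ge1$ with $m,m+k\in R$ and $Zx_{m}=Zx_{m+k}$. The finite set $B:=B_{m}$ satisfies
\begin{equation}\label{eq:B}
 z\in B\subseteq B_{m+k}=\alpha^{m+k}(Zx_{m})o\subseteq\Phi^{k}\big(\alpha^{m}(Zx_{m})o\big)=\Phi^{k}(B).
\end{equation}

Let $n\in R$ with $n\ge m$. Then $B\subseteq B_{n}\subseteq\Phi^{n}(go)$ by \eqref{eq:Bn}, and so $z\in\Phi^{n+k}(go)$ by \eqref{eq:B}. Thus $\{n\in R\mid n\ge m\}$ is closed under adding $k$. It therefore equals $R_{0}+k\bbN_{0}$ for a finite subset $R_{0}$ of itself, which proves (i).

For (ii), let $n=n'+lk$ with $n'\in R_{0}$ and $l\in\bbN_{0}$. Starting at $z$ and using $B\subseteq\Phi^{k}(B)$ backwards $l$ times, we find a walk of length $lk$ from some $b\in B$ to $z$ inside $\bigcup_{j\le k}\Phi^{j}(B)$. As $B\subseteq\Phi^{n'}(go)$, we may precede it by a walk of length $n'$ from $go$ to $b$. Hence
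\[
 F:=\bigcup_{j\le k}\Phi^{j}(B)\ \cup\bigcup_{j\le\max R_{0}}\Phi^{j}(go)
\]
contains a suitable walk of length $n$. It also contains all walks of length less than $m$ from $go$.
\end{proof}

\section{The Structure of $\Gamma_{+}$}\label{sec:structure}

Let $U\le G$ be inert. Fix $l$ such that $V:=U_{-l}$ is tidy above, put $I:=[U:V]$, and use the notation of Section \ref{sec:walks} for this $V$. The sets $\Phi^{n}(Uo)=\alpha^{n}(U)o$ are finite. For $g\in U$ the group $gVg^{-1}$ has finite index in $U$ and is therefore inert. So Proposition \ref{prop:return} applies to walks which start in $Uo$.

\subsection{Confined Sequences}
A descending sequence $(S_{n})_{n\in\bbN_{0}}$ of subsets of $U$ is called \emph{confined} if $\bigcup_{n}\alpha^{n}(S_{n})o$ is finite. It suffices to check this for the union over all large $n$. For instance, $(K_{n})$ is confined by Proposition \ref{prop:tidy_above}. We aim to prove the same for $(H_{n})$.

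\begin{lemma}\label{lem:product}
If $(S_{n})$ and $(S_{n}')$ are confined, then so is $(S_{n}S_{n}')$.
\end{lemma}

\begin{proof}
Let $F':=\bigcup_{n}\alpha^{n}(S_{n}')o$. Each $z\in F'$ lies in a finite orbit $\alpha^{j_{z}}(U)o$, so it is fixed by $\alpha^{j_{z}}(Y_{z})$ for some finite index subgroup $Y_{z}$ of $U$. Choose $r$ with $r\ge j_{z}$ for all $z\in F'$, and put $Y:=U\cap\bigcap_{z}Y_{z}^{(r-j_{z})}$. Then $\alpha^{r}(Y)$ fixes $F'$ pointwise, and $Y$ has finite index in $U$ by Lemma \ref{lem:indices}.

The set $\bigcup_{n}\alpha^{n}(S_{n})$ is covered by finitely many left cosets of $V$, and hence by finitely many cosets $g_{i}Y$. For $n\ge r$ we have $S_{n}\subseteq S_{n-r}$ and therefore
\[
 \alpha^{n}(S_{n}S_{n}')o\subseteq\alpha^{r}\big(\alpha^{n-r}(S_{n-r})\big)F'\subseteq\bigcup\nolimits_{i}\alpha^{r}(g_{i})F'.
\]
The last set is finite and does not depend on $n$.
\end{proof}

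\begin{proposition}\label{prop:confined}
The sequence $(H_{n})$ is confined.
\end{proposition}

\begin{proof}
We begin with the generating sets $S_{n}:=\bigcup_{m\ge n}U^{(m)}$. By Proposition \ref{prop:return}(ii) there is a finite set $F\subseteq G/V$ with the following property: if two vertices of $Uo$ are joined by a walk, then they are joined by a walk of the same length inside $F$. The sets
\[
 P_{n}:=\{y\in U\mid\alpha^{j}(y)o\in F\text{ for }0\le j\le n\}
\]
form a confined sequence. Let $x\in U^{(m)}$ with $m\ge n$. Both $xo$ and $\alpha^{m}(x)o$ lie in $Uo$, so Lemma \ref{lem:lifting} provides $y\in P_{m}$ with $yo=xo$ and $\alpha^{m}(y)o=\alpha^{m}(x)o$. Thus $x\in yV^{(m)}$. We obtain $S_{n}\subseteq P_{n}K_{n}$, and $(S_{n})$ is confined by Lemma \ref{lem:product}.

The set $S_{n}$ is symmetric, contains the identity and generates $H_{n}$. As $[H_{n}:H_{n}\cap V]\le I$, each coset of $H_{n}\cap V$ in $H_{n}$ has a representative in the $I$-fold product set $S_{n}^{I}$. Hence $H_{n}=S_{n}^{I}(H_{n}\cap V)$. By Schreier's lemma, $H_{n}\cap V$ is generated by $S_{n}':=V\cap S_{n}^{2I+1}$. In view of Lemma \ref{lem:product} it remains to show that $(H_{n}\cap V)$ is confined.

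By the same lemma, $(S_{n}')$ is confined. The finite set $\bigcup_{n}\alpha^{n}(S_{n}')o$ lies in the ascending union $\bigcup_{k}O_{k}$, and so in some $O_{r}$. Let $n\ge r$ and $x\in S_{n}'$. There is a walk which rests at $o$ for $n-r$ steps and then reaches $\alpha^{n}(x)o$ in $r$ steps. By Lemma \ref{lem:lifting} it is an initial segment of the walk of some $y\in G$. Then $y\in V^{(n-r)}$ and $y^{-1}x\in V^{(n)}$, so $x\in K_{n-r}$. Consequently $H_{n}\cap V\le K_{n-r}$, and Proposition \ref{prop:tidy_above}(ii) gives $\alpha^{n}(H_{n}\cap V)o\subseteq\Phi^{r}(O_{n_{0}})$ for all $n\ge r$.
\end{proof}

\subsection{Periodicity of the Cones}
For $A\subseteq G/V$, let $\Delta(A)$ be the directed graph with vertices $(k,\alpha^{k}(g)U)$ and edges
\[
 \big((k,\alpha^{k}(g)U),\,(k+1,\alpha^{k+1}(g)U)\big),
\]
where $k\in\bbN_{0}$ and $g$ runs through all elements of $G$ with $go\in A$. On the vertices of $\Gamma_{+}$ of depth at least $n$, define
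\[
 \psi_{n}(uv_{-n-k}):=(k,\alpha^{n+k}(u)U).
\]
This map is well-defined and injective because $v_{-n-k}$ has stabilizer $U^{(n+k)}$.

\begin{lemma}\label{lem:model}
Let $F\subseteq G/V$ contain $\alpha^{n}(H_{n})o$ and put $F_{n}:=F\cap\Phi^{n}(Uo)$. Then $\psi_{n}$ maps $C_{n}$ isomorphically onto the connected component of $(0,U)$ in $\Delta(F_{n})$.
\end{lemma}

\begin{proof}
We first show that $\psi_{n}$ is an isomorphism from the part of $\Gamma_{+}$ of depth at least $n$ onto $\Delta(\Phi^{n}(Uo))$. Taking $g=\alpha^{n}(u)$ shows that it maps edges to edges. Conversely, let $go\in\Phi^{n}(Uo)$ and $k\in\bbN_{0}$. Follow a walk of length $n$ from $Uo$ to $go$ by the first $k+1$ steps of the walk of $g$. Lemma \ref{lem:lifting} gives $u\in U$ with $\alpha^{n+j}(u)V=\alpha^{j}(g)V$ for $0\le j\le k+1$. Since $V\le U$, the edge defined by $g$ and $k$ is the image of $(uv_{-n-k},uv_{-n-k-1})$.

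So $\psi_{n}(C_{n})$ is the component of $(0,U)$ in $\Delta(\Phi^{n}(Uo))$. By Lemma \ref{lem:cones} its edges are defined by elements $g\in\alpha^{n}(H_{n})$, and these satisfy $go\in F_{n}$. It is therefore contained in the subgraph $\Delta(F_{n})$ and is a component of that subgraph.
\end{proof}

\begin{proof}[Proof of Theorem A, parts (i) to (iv)]
Let $s$ be as in Proposition \ref{prop:tidy_above}. By Lemma \ref{lem:indices}(ii), the quotient $a_{n}/s^{n}$ lies between two positive constants. In particular $s=\lim a_{n}^{1/n}$, and $s$ depends only on $\alpha$ and the commensurability class of $U$.

For (i), use Proposition \ref{prop:confined} to choose a finite set $F$ which contains $\alpha^{n}(H_{n})o$ for all $n$. Apply Proposition \ref{prop:return}(i) to the finitely many pairs in $Uo\times F$. This gives $p$ and $N$ such that $F_{n+p}=F_{n}$ for all $n\ge N$. Then $C_{n+p}\cong C_{n}$ by Lemma \ref{lem:model}.

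For (ii) and (iii), note that the fibres of $\pi$ are the tops of the cones. Each top is a finite subset of a connected cone, and there are finitely many cones up to isomorphism. So the fibres have bounded size and diameter. Also, $\pi$ maps edges to edges, and it is surjective on edges because every vertex of positive depth has an in-neighbour. Hence $\pi$ is a quasi-isometry.

Let $b_{n}$ be the size of the top of $C_{n}$. Removing this top from $C_{n}$ leaves $d_{n}$ components, so $b_{n+p}=b_{n}$ and $d_{n+p}=d_{n}$ for $n\ge N$. Counting the vertices of depth $n$ cone by cone gives $a_{n}=b_{n}d_{0}\cdots d_{n-1}$. Thus
\[
 a_{n+p}/a_{n}=d_{n}\cdots d_{n+p-1}\qquad(n\ge N).
\]
The right hand side does not depend on $n$. It equals $s^{p}$ because $a_{n}^{1/n}\to s$.

For (iv), Lemma \ref{lem:indices}(i) gives $a_{n}\ge\lim_{k}a_{kn}^{1/k}=s^{n}$. If $a_{1}=s$, then Lemma \ref{lem:tidy_above} yields $s^{n}\le a_{n}\le[U:U_{-n}]\le s^{n}$. So the groups $U^{(n)}=U_{-n}$ form a descending chain with consecutive indices $s$, and $\Gamma_{+}$ is a rooted tree of out-valency $s$. Conversely, if $\Gamma_{+}$ is a regular rooted tree, then $a_{n}=a_{1}^{n}$ and so $a_{1}=s$.
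\end{proof}

\begin{remark}
Let $d_{n}^{+}$ and $d_{n}^{-}$ be the out- and in-valency of $\Gamma_{+}$ at depth $n$. Both sequences are eventually periodic by part (i). Since $a_{n}d_{n}^{+}=a_{n+1}d_{n+1}^{-}$, the geometric mean of $d_{n}^{+}/d_{n}^{-}$ over a period is $s$. This extends the formula $d_{+}/d_{-}$ of \cite[Section 4.2]{BT19} to subgroups which are not tidy above.
\end{remark}

\section{The Scale Function and Correlations}\label{sec:scale}

We keep the notation of Section \ref{sec:structure}. To relate $s$ to the scale, we check that the tidying procedure of \cite[Section 4]{BT19}, which passes to the stabilizer of a finite block of cosets, works for inert subgroups.

\begin{proposition}\label{prop:tidying}
There is a finite set $\Sigma\subseteq G/V$ containing $o$ whose stabilizer $W:=\{g\in G\mid g\Sigma=\Sigma\}$ satisfies $a_{k}(W)=s^{k}$ for all $k$.
\end{proposition}

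\begin{proof}
Replacing $U$ by $V$ does not change $s$, so assume that $U=V$. Then $H_{n}=K_{n}$. In Lemma \ref{lem:model} we may take $F=O_{n_{0}}$, and then $F_{n}=O_{n_{0}}$ for $n\ge n_{0}$. Hence the graph $C:=\psi_{n}(C_{n})$ is the same for all $n\ge n_{0}$. So is its top $\{0\}\times\Sigma$, where $\Sigma:=\alpha^{n}(K_{n})o$. The proof of Theorem A applies with $p=1$ and gives $d_{n}=s$ for $n\ge n_{0}$.

As $U=V$, the graph $\Delta(A)$ has vertex set $\{(k,z)\mid z\in\Phi^{k}(A)\}$, and its edges between consecutive levels are those of the coset graph. A component of $\Delta(A)$ consists of its vertices at level $0$ and their descendants. Thus $C=\Delta(\Sigma)$, and $W$ acts on $C$ by $g(k,z):=(k,\alpha^{k}(g)z)$.

The part of $C$ at levels $k$ and beyond has $s^{k}$ components. The group $W$ permutes them transitively, because its subgroup $\alpha^{n_{0}}(K_{n_{0}})$ does. The component containing $(k,o)$ is $\psi_{n_{0}}(C_{n_{0}+k})$, and its top is $\{k\}\times\alpha^{n_{0}+k}(K_{n_{0}+k})o=\{k\}\times\Sigma$. So its stabilizer in $W$ is $W^{(k)}$, and $a_{k}(W)=s^{k}$.
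\end{proof}

The next corollary completes the proof of Theorem A.

\begin{corollary}\label{cor:scale}
If $G$ is t.d.l.c. and $U$ is compact open, then $s=s(\alpha)$. Hence $U$ is tidy if and only if $\Gamma_{+}$ is a regular rooted tree.
\end{corollary}

\begin{proof}
Compact open subgroups are commensurate, so they all yield the same $s$. Part (iv) of Theorem A then gives $s(\alpha)\ge s$. The pointwise stabilizer of $\Sigma$ is a finite intersection of conjugates of $V$ and has finite index in $W$. Thus $W$ is compact open and $s(\alpha)\le a_{1}(W)=s$. The last claim is now part (iv).
\end{proof}

\begin{remark}
Without a topology, there need not be any $W$ commensurate with $U$ such that $a_{1}(W)=s$. Let $G:=\bbZ^{2}\rtimes\bigoplus_{\bbN_{0}}\bbZ/2$, where $x=(x_{i})_{i}$ swaps the coordinates of $\bbZ^{2}$ if $x_{0}=1$ and acts trivially otherwise. Put $\alpha(z,x):=(0,(x_{i+1})_{i})$ and $U:=(\bbZ\times0)\times\{x\mid x_{0}=0\}$. Then $a_{n}=2$ for $n\ge1$, so $s=1$. A subgroup $W$ commensurate with $U$ contains $k\bbZ\times0$ for some $k\ge1$, and an element $(0,x)$ with $x\ne0$. If $\alpha(W)\le W$, then $W$ contains a swap and hence $k\bbZ^{2}$, which contradicts commensurability.
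\end{remark}

In a t.d.l.c. group every conjugate of a compact open subgroup is inert. So Proposition \ref{prop:return} applies to all pairs of cosets, with the following consequence.

\begin{theorem}\label{thm:correlations}
Let $G$ be a t.d.l.c. group with left Haar measure $\mu$.
\begin{itemize}
 \item[(i)] For every compact set $A\subseteq G$, the set
 \[
  \{\alpha^{j}(x)\mid 0\le j\le n,\ x\in A\cap\alpha^{-n}(A)\}
 \]
 is relatively compact.
 \item[(ii)] For compact open sets $A_{0},\ldots,A_{k}\subseteq G$ there are $p\in\bbN$ and $N\in\bbN_{0}$ such that
 \[
  s(\alpha)^{n_{1}+\cdots+n_{k}}\,\mu\big(A_{0}\cap\alpha^{-n_{1}}(A_{1})\cap\cdots\cap\alpha^{-(n_{1}+\cdots+n_{k})}(A_{k})\big),
 \]
 as a function on $\bbN_{0}^{k}$, is unchanged when any $n_{i}\ge N$ is increased by $p$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $V$ be compact open and tidy above. By Lemma \ref{lem:tidy_above} there are arbitrarily small such subgroups.

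For (i), apply Proposition \ref{prop:return}(ii) to all pairs of vertices in the finite set $Ao$, and let $F$ be the union of the resulting sets. By Lemma \ref{lem:lifting}, every $x\in A\cap\alpha^{-n}(A)$ has the form $yv$, where $v\in V^{(n)}$ and $\alpha^{j}(y)o\in F$ for $j\le n$. For $j\le n$ we also have $v\in K_{j}$, so $\alpha^{j}(v)o\in O_{n_{0}}$. Hence $\alpha^{j}(x)$ lies in the product of two fixed compact sets.

For (ii), choose $V$ so small that $A_{i}V=A_{i}$ for all $i$. By additivity we may assume that $A_{i}=g_{i}V$. Let $R_{i}$ be the set of lengths of walks from $g_{i-1}o$ to $g_{i}o$. For $m\in R_{i}$, the set $g_{i-1}V\cap\alpha^{-m}(g_{i}V)$ is a left coset of $V^{(m)}$. By Lemma \ref{lem:lifting}, the number of these walks of length $m$ is therefore $[V^{(m)}:V_{-m}]=q^{m}/a_{m}(V)$.

Put $n:=n_{1}+\cdots+n_{k}$. The intersection in (ii) is a disjoint union of left cosets of $V_{-n}$, one for each walk of length $n$ which visits $g_{0}o,\ldots,g_{k}o$ at the prescribed times. Each coset has measure $\mu(V)q^{-n}$. So the function in question equals
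\[
 \mu(V)\prod_{i=1}^{k}\mathbf{1}_{R_{i}}(n_{i})\,\frac{s(\alpha)^{n_{i}}}{a_{n_{i}}(V)}.
\]
The fractions are eventually constant by Proposition \ref{prop:tidy_above}(i) and Corollary \ref{cor:scale}. The indicator functions are eventually periodic by Proposition \ref{prop:return}(i).
\end{proof}

For automorphisms of compact groups, the case $k=1$ of part (ii) can also be deduced from Helson's theorem \cite{Hel55} on measures whose Fourier coefficients take finitely many values.

\section{Endomorphisms With a Prescribed Tree}\label{sec:examples}

It remains to prove Theorem B. For a direct product of two triples $(G,\alpha,U)$, the groups $U^{(n)}$ and $H_{n}$ are the products of the corresponding groups of the factors. So the sequences $(a_{n})$ and $(d_{n})$ multiply, and we may treat the periodic part and the initial terms of $(\delta_{n})$ separately.

\begin{lemma}\label{lem:periodic}
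Let $(\varepsilon_{n})_{n\ge0}$ be a sequence of positive integers with period $p$ such that $\varepsilon_{0}\cdots\varepsilon_{p-1}=s^{p}$ for some $s\in\bbN$. For every large $M$ there are an abelian t.d.l.c. group, an endomorphism and a compact open subgroup with $d_{n}=1$ for $1\le n<M$, with $d_{n}=\varepsilon_{n}$ for $n\ge M$, and with $a_{n+1}/a_{n}=\varepsilon_{n}$ for large $n$.
\end{lemma}

\begin{proof}
If $s=1$, take the trivial group. Otherwise let $L:=\prod_{\ell}\bbQ_{\ell}$ and $\Theta_{0}:=\prod_{\ell}\bbZ_{\ell}$, where $\ell$ runs through the prime divisors of $s$. The groups $\Theta_{n}:=\varepsilon_{0}\cdots\varepsilon_{n-1}\Theta_{0}$ form a basis of neighbourhoods of $0$ in $L$, and $[\Theta_{n}:\Theta_{n+1}]=\varepsilon_{n}$. The group $\Lambda_{n}:=s^{-n}\Theta_{n}$ depends only on $n$ modulo $p$. Put $\Lambda:=\sum_{n}\Lambda_{n}$. Let $M$ be so large that $\Theta_{M}\le\bigcap_{n}\Lambda_{n}$, and choose $J\in\bbN$ with $s^{J}\Lambda\le\Theta_{M}$. Let $Q:=\Lambda/\Theta_{M}$, with quotient map $z\mapsto\overline{z}$, and set
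\[
 E:=\prod_{i\in\bbZ/p}\Lambda_{i}/\Theta_{M}\le Q^{\bbZ/p},\qquad G:=L\times Q^{\bbZ}\times Q^{\bbZ/p}\times E.
\]
Write $\sigma$ for the shift $(\sigma g)_{i}=g_{i+1}$ on $Q^{\bbZ}$ and on $Q^{\bbZ/p}$. Define
\[
 \alpha(z,g,f,e):=(s^{-1}z,\ \sigma g,\ \sigma(f+e),\ 0).
\]
Let $U$ be the compact open subgroup of all $(z,g,f,e)$ with
\[
 z\in\Lambda,\qquad g_{0}=f_{0}=\overline{z},\qquad g_{-J}=\cdots=g_{-1}=0,\qquad f_{i}=0\ \text{ for } i\ne0.
\]

Let $n\ge1$, so that $\alpha^{n}(z,g,f,e)=(s^{-n}z,\sigma^{n}g,\sigma^{n}(f+e),0)$. Every element of $U^{(n)}$ has $\overline{z}=0$. Indeed, for $n\le J$ we have $g_{0}=(\sigma^{n}g)_{-n}=0$, and for $n>J$ we have $z\in s^{n}\Lambda\le\Theta_{M}$. Put $P:=\{g\in Q^{\bbZ}\mid g_{-J}=\cdots=g_{0}=0\}$. Since $e_{n}$ ranges over $\Lambda_{n}/\Theta_{M}$ and $s^{n}\Lambda_{n}=\Theta_{n}$, the group $U^{(n)}$ consists of the elements of
\[
 X_{n}:=(\Theta_{M}\cap\Theta_{n})\times P\times0\times E
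\]
which satisfy
\begin{equation}\label{eq:Un}
 g_{n}=e_{n}=\overline{s^{-n}z},\qquad g_{n-J}=\cdots=g_{n-1}=0,\qquad e_{i}=0\ \text{ for } i\not\equiv n\bmod p.
\end{equation}

We claim that $H_{n}=X_{n}$. Clearly $H_{n}\le X_{n}$, and $H_{n}$ is closed because it is open. If $g\in P$ has finite support, then $(0,g,0,0)\in U^{(m)}$ for large $m$. So $H_{n}$ contains the factor $P$. Next let $y\in\Lambda_{i}$, and let $e\in E$ have entry $\overline{y}$ at $i$ and $0$ elsewhere. By \eqref{eq:Un} and the previous step, $(s^{m}y,0,0,e)\in H_{n}$ for all large $m\equiv i\bmod p$. Letting $m\to\infty$, we find that $H_{n}$ contains the factor $E$. Finally, $U^{(n)}$ projects onto $\Theta_{M}\cap\Theta_{n}$ by \eqref{eq:Un}. This proves the claim.

Lemma \ref{lem:cones} now gives $d_{n}=[\Theta_{M}\cap\Theta_{n}:\Theta_{M}\cap\Theta_{n+1}]$ for $n\ge1$, which is the required value. For $n>J$ it follows from \eqref{eq:Un} that $[H_{n}:U^{(n)}]=|E|\,|Q|^{J+1}$. As this does not depend on $n$, we obtain $a_{n+1}/a_{n}=d_{n}$ for $n>J$.
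\end{proof}

\begin{proof}[Proof of Theorem B]
Let $(\varepsilon_{n})$ be the periodic sequence which eventually agrees with $(\delta_{n})$. Apply Lemma \ref{lem:periodic} with $M$ so large that $\varepsilon_{n}=\delta_{n}$ for $n\ge M$.

For $1\le k<M$, consider the discrete group $\bigoplus_{i\in\bbZ}\bbZ/\delta_{k}$ with standard generators $x_{i}$, the automorphism $x_{i}\mapsto x_{i+1}$ and the subgroup $U=\langle x_{0},x_{k}\rangle$. Here $U^{(k)}=\langle x_{0}\rangle$, and $U^{(n)}$ is trivial for all other $n\ge1$. So $d_{k}=\delta_{k}$, $d_{n}=1$ for all other $n\ge1$, and $(a_{n})$ is eventually constant. The direct product of these $M-1$ triples with the triple from Lemma \ref{lem:periodic} has the stated properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE15} D. Amato and D. M. Evans. Infinite primitive and distance transitive directed graphs of finite out-valency. \emph{J. Combin. Theory Ser. B}, 114:33--50, 2015. arXiv:1405.2761.

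\bibitem{BT19} T. P. Bywaters and S. Tornier. Willis theory via graphs. \emph{Groups Geom. Dyn.}, 13:1335--1372, 2019. arXiv:1711.09610.

\bibitem{Hel55} H. Helson. On a theorem of Szeg\"o. \emph{Proc. Amer. Math. Soc.}, 6:235--242, 1955.

\bibitem{Kit23} B. P. Kitchens. Automorphisms of locally compact groups, symbolic dynamics and the scale function. arXiv:2303.01596, 2023.

\bibitem{Moe02b} R. G. M\"oller. Descendants in highly arc transitive digraphs. \emph{Discrete Math.}, 247:147--157, 2002.

\bibitem{Moe02} R. G. M\"oller. Structure theory of totally disconnected locally compact groups via graphs and permutations. \emph{Canad. J. Math.}, 54:795--827, 2002.

\bibitem{MS85} D. E. Muller and P. E. Schupp. The theory of ends, pushdown automata, and second-order logic. \emph{Theoret. Comput. Sci.}, 37:51--75, 1985.

\bibitem{Pen26} D. Peng. Shadowing and hyperbolicity for endomorphisms of locally compact groups. arXiv:2606.27647, 2026.

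\bibitem{PRW17} C. E. Praeger, J. Ramagge and G. A. Willis. A graph-theoretic description of scale-multiplicative semigroups of automorphisms. arXiv:1710.00439, 2017.

\bibitem{Wil94} G. A. Willis. The structure of totally disconnected, locally compact groups. \emph{Math. Ann.}, 300:341--363, 1994.

\bibitem{Wil01} G. A. Willis. Further properties of the scale function on a totally disconnected group. \emph{J. Algebra}, 237:142--164, 2001.

\bibitem{Wil15} G. A. Willis. The scale and tidy subgroups for endomorphisms of totally disconnected locally compact groups. \emph{Math. Ann.}, 361:403--442, 2015.

\end{thebibliography}

\end{document}
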